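\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\vep}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\hw}{\widehat w}
\newcommand{\tW}{\widetilde W}
\newcommand{\e}{\mathbf e}
\newcommand{\A}{\mathfrak A}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rmk}{\smallskip\noindent{\bf Comment.\ }}

\title{Kac--Peterson theory for affine Hall functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cherednik and Ma asked for an extension of the Kac--Peterson theorem
from Kac--Moody characters to affine Hall functions. We give it for all
reduced root systems and all positive levels, for the standard and the
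twisted affinization. If the logarithm of the Hall parameter is treated
as an elliptic variable, the matrix of the transformation
$\tau\mapsto-1/\tau$ is a Gaussian integral of two Hall--Littlewood
polynomials against quantum dilogarithms. It continues analytically to
$\C\setminus(-\infty,0]$, and on the positive real axis it becomes
unitary after a diagonal rescaling. Consequently the $t$-string
functions form a matrix-valued holomorphic quantum modular form, whose
factor of automorphy is the Kac--Peterson representation.

We also refine the Kac--Peterson asymptotics of weight multiplicities.
The coefficients of the affine Kostka--Foulkes polynomials obey a limit
law that depends only on the degrees of the Weyl group.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{\sc Introduction}

\subsection{Objectives and main results}
The affine Hall functions of level $l$ are theta functions depending on
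a parameter $t$. They are essentially the integrable Kac--Moody
characters at $t=0$ and the orbit sums at $t=1$. When $1/t$ is a prime
power, they describe the Satake isomorphism for $p$-adic loop groups
\cite{BKP}. The characters are expressed in terms of them through the
{\em $t$-string functions}, the generating series of the affine
Kostka--Foulkes polynomials \cite{Vi}.

Kac and Peterson \cite{KP} proved that the characters and the string
functions are modular, and deduced the asymptotics of the weight
multiplicities. In \cite[Section 0.1.1]{CM}, Cherednik and Ma pose the
problem of extending the Kac--Peterson theorem to the affine Hall
functions. The difficulty is that these functions are built from the
products $(tX;q)_\infty(tq/X;q)_\infty$, which are not theta functions
for general $t$. Our results are as follows.

(1) An explicit transformation law of the affine Hall functions under
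$\tau\mapsto-1/\tau$, with a matrix that continues analytically to the
cut plane (Theorem \ref{MAIN}). In the twisted case it connects a root
system with its Langlands dual.

(2) The unitarity of this matrix for real $\tau>0$ and real $t$
(Theorem \ref{UNIT}). This gives a continuous family of unitary
counterparts of the Kac--Peterson matrix in every type and at every
level.

(3) The quantum modularity of the $t$-string functions with respect to
the whole group $SL_2(\Z)$ (Theorem \ref{COC}).

(4) A limit law for the coefficients of the affine Kostka--Foulkes
polynomials (Theorem \ref{LAW}).

\subsubsection{\sf The transformation law}
Let us state (1) for the standard affinization and a single parameter.
We write $\e(z)=e^{2\pi iz}$ and
\[
q=\e(\tau),\quad t=\e(m),\qquad q'=\e(-1/\tau),\quad t'=\e(m/\tau).
\]
Let $P_a$ be the affine Hall functions of level $l$, $p_a$ the usual
Hall--Littlewood sums, and $W_a(t)$ the Poincar\'e polynomials of the
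affine stabilizers. Then
\begin{gather*}
P_a(x/\tau;t',q')=\e(lx^2/2\tau)\sum_b\Omega_{ab}\,P_b(x;t,q),\\
\Omega_{ab}=\int
\frac{p_a(x/\tau;t')\,p_b(-x;t)}{|W|\,\vol(Q^\vee)\,W_a(t')}
\prod_{\al\in R}\frac{\vph((\al,x))}{\vph((\al,x)+m)}\;
\e(-lx^2/2\tau)\,dx,
\end{gather*}
where $\vph$ is Faddeev's quantum dilogarithm.

Some matrix $\Omega$ exists for any choice of $t'$, since two bases of
the same space are being compared. The point is that for $t'=\e(m/\tau)$
it extends through the half-line $\tau>0$, although the series for $P_a$
make no sense there. For the DAHA parametrization $t=q^k$, the dual
parameter is the constant $t'=e^{2\pi ik}$.

\subsubsection{\sf The limit law}
Consider the Kostka--Foulkes polynomial for a weight of depth $N$ in a
fixed string, and regard its coefficients as a probability distribution.
After centering and scaling, it converges as $N\to\infty$ to the law of
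$d_1G_1+\dots+d_nG_n$. Here $d_i$ are the degrees of the nonaffine Weyl
group and $G_i$ are independent Gumbel variables. The level enters only
through the centering and the scale, and the weights do not enter at
all.

\subsection{Discussion, some references}
\subsubsection{\sf Affine Hall functions}
They were introduced by Kapranov \cite{Ka} in connection with
$S$-duality. At level one, in the simply-laced and twisted cases, they
reduce to the product formulas of Cherednik \cite{Ch}; see
\cite{Vi,CM}. For higher levels, the work closest to our problem is that
of Sharma and Viswanath \cite{SV}, who expressed the $t$-string
functions of $A_1^{(1)}$ as averages of an extension of Hecke's
indefinite modular forms. We know of no earlier transformation law for
general $t$ and $l$.

\subsubsection{\sf Hyperbolic integrals}
Folding an integral over the line into an integral over the circle of a
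bilateral series in the dual nome is Stokman's technique from
\cite{St}. We use it for arbitrary root systems. That integrals of
quantum dilogarithms factor into $q$-series and $q'$-series is well
known in three-dimensional gauge theory and quantum topology; see
\cite{Pa,GK}, and \cite{NNZ} for matrix models of type $A$ with the same
kind of weight function as ours.

The interpretation of such factorizations through cocycles, and the term
{\em holomorphic quantum modular form}, are due to Garoufalidis and
Zagier. We follow Garoufalidis and Wheeler \cite{GW}, from whom we also
take the passage from one generator to the whole modular group. What is
added here is the identification of the two factors with the matrix of
$t$-string functions and its inverse, of the middle term with the
Kac--Peterson matrix, and the unitarity.

The prototype of (4) is the Erd\H os--Lehner theorem on the number of
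parts of a partition \cite{EL}; see \cite{HR} for its appearance in
geometry.

\subsubsection{\sf The setting of the work}
Our $t$ and $X$ are $t^{-1}$ and $X^{-1}$ from \cite{CM}, and we divide
the Hall functions by the Gaussian. We sum over the nonextended affine
Weyl group, so the functions from \cite{CM} are finite linear
combinations of ours. Sections 1 and 2 allow both affinizations and
unequal parameters. Section 3 is for the standard affinization and a
single $t$.

\section{\sc Affine Hall functions revisited}

\subsection{Affine root systems}
\subsubsection{\sf The two affinizations}
Let $R\subset V=\R^n$ be a reduced irreducible root system with Weyl
group $W$ and positive roots $R_+$. The form $(\,,)$ is extended
bilinearly to $V_\C$, and $x^2=(x,x)$. In the {\em standard case}, the
long roots have $\al^2=2$ and we put $\nu_\al=1$. In the {\em twisted
case}, the short roots have $\al^2=2$ and $\nu_\al=\al^2/2$.

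The {\em dual data} are
\[
R'=\{\al'=\al/\nu_\al\},\qquad \nu'_{\al'}=1/\nu_\al .
\]
Thus $R'=R$ in the standard case and $R'=R^\vee$ in the twisted case.
Let $L,L'$ be the coroot lattices of $R,R'$ and $P,P'$ their weight
lattices. In both cases
\begin{equation}\label{lat}
(L,L')\subset\Z,\qquad (\al^\vee,(\al')^\vee)\in2\Z .
\end{equation}
Nothing else about the normalization is used in Sections 1 and 2. Since
(\ref{lat}) is symmetric, all constructions apply to the dual data too;
the resulting objects will carry a prime.

\subsubsection{\sf Monomials and alcoves}
Let $\Im\tau>0$, $q^s=\e(s\tau)$, $q_\al=q^{\nu_\al}$, and
$X_\la=\e((\la,x))$ for $x\in V_\C$. The affine roots will be
represented by the monomials
\[
Z=X_{-\al}\,q_\al^{\,j}\qquad(\al\in R,\ j\in\Z).
\]
At $x=-\tau y$ one has $Z=q^{f_Z(y)}$ for the affine function
$f_Z(y)=(\al,y)+\nu_\al j$. We write $\al_Z=\al$. The monomial $Z$ is
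called {\em positive} if $f_Z>0$ on the alcove
\[
\A=\{y\in V\mid 0<(\al',y)<1\ \text{ for }\al\in R_+\}.
\]

The affine Weyl group $\tW=W\ltimes L'$ acts by $x\mapsto wx+\tau\beta$
for $\beta\in L'$, and accordingly on $y$. For $\hw\in\tW$, let
$\Lambda(\hw)$ be the finite set of positive $Z$ such that $f_Z<0$ on
$\hw^{-1}\A$. The set $\{Z\circ\hw\mid Z>0\}$ is obtained from
$\{Z>0\}$ by inverting the elements of $\Lambda(\hw)$.

\subsubsection{\sf The Looijenga space}
Fix an integer $l\ge1$ and let $\ga(x)=\e(lx^2/2\tau)$. Completing the
square gives, for $a\in P$,
\begin{equation}\label{gauss}
(X_a\ga)\circ\hw=q^{(\la^2-a^2)/2l}X_\la\,\ga,\quad\text{where}\quad
\la/l=\hw^{-1}(a/l).
\end{equation}
Let $\mathcal L_l(\tau)$ be the space of entire $L$-periodic functions
$F$ such that $\ga F$ is $\tW$-invariant. By (\ref{gauss}), such an $F$
is determined by its Fourier coefficients with indices in
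\[
C_l=P\cap l\,\overline\A .
\]
Hence $\dim\mathcal L_l(\tau)\le|C_l|$.

\subsection{The Hall basis}
\subsubsection{\sf Main definition}
Let $t=\{t_\al\}$ be a $W$-invariant function on $R$, and
$t_Z=t_{\al_Z}$. For $a\in C_l$ we set
\[
\mu=\prod_{Z>0}\frac{1-Z}{1-t_ZZ},\qquad
H_a=\ga^{-1}\sum_{\hw\in\tW}\bigl(X_a\,\ga\,\mu^{-1}\bigr)\circ\hw .
\]
The stabilizer $W_a\subset\tW$ of the point $y=a/l$ is a finite Coxeter
group. Its Poincar\'e polynomial and the {\em affine Hall function} are
\[
W_a(t)=\sum_{\hw\in W_a}\ \prod_{Z\in\Lambda(\hw)}t_Z,\qquad
P_a(x;t,q)=H_a/W_a(t).
\]
The zeros of the polynomials $W_a(t)$ are excluded from now on. There
are none with all $t_\al\ge0$, and none with $|t|<1$ in the case of a
single parameter.

The next lemma is known in the setting of formal series; cf.\
\cite{Vi}. We need it for functions.

\begin{lemma}\label{BASIS}
(i) Let $D=\prod_{Z>0}(1-Z)$. The series for $DH_a$ converges absolutely
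and locally uniformly on $V_\C$, and $H_a\in\mathcal L_l(\tau)$.

(ii) Let all $|t_\al|<1$, and set
\[
\langle F\rangle_b=\frac1{\vol(L)}\int_{V/L}F\,X_{-b}\,\mu\,dx .
\]
Then $\langle P_a\rangle_b=\delta_{ab}$ for $a,b\in C_l$. Consequently,
the $P_a$ form a basis of $\mathcal L_l(\tau)$, and
$F=\sum_b\langle F\rangle_bP_b$ for every $F$ in this space.
\end{lemma}

\begin{proof}
Since $(1-t/Z)/(1-1/Z)=(t-Z)/(1-Z)$,
\begin{equation}\label{muw}
D\cdot(\mu^{-1}\circ\hw)=\prod_{Z\in\Lambda(\hw)}(t_Z-Z)
\prod_{Z>0,\ Z\notin\Lambda(\hw)}(1-t_ZZ).
\end{equation}
On a compact set this is bounded by $C^{1+|\Lambda(\hw)|}$, and
$|\Lambda(\hw)|=O(1+|\la|)$ for $\la$ from (\ref{gauss}). The factor
$q^{\la^2/2l}$ gives the convergence.

Thus $H_a$ has the required invariance, and at most simple poles along
the hyperplanes $(\al,x)=j+\tau\nu_\al k$, where $j,k\in\Z$. The
reflection $s$ in such a hyperplane is an element of $\tW$ followed by
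the translation by $j\al^\vee$. So $H_a\circ s=uH_a$ for an entire
function $u$. On the hyperplane,
\[
u=\ga(x)/\ga(x-j\al^\vee)=\e\bigl(ljk\,(\al^\vee,(\al')^\vee)/2\bigr)=1
\]
by (\ref{lat}). A simple polar part changes its sign under $s$, so it
must vanish. This proves (i).

By (\ref{gauss}) and (\ref{muw}),
\[
\mu H_a=\sum_{\hw}q^{(\la^2-a^2)/2l}X_\la
\prod_{Z\in\Lambda(\hw)}\frac{t_Z-Z}{1-t_ZZ}.
\]
For $x\in V$ all positive $Z$ satisfy $|Z|\le1$. We may therefore
integrate termwise and expand each product in nonnegative powers of the
$Z$. A monomial $X_\la\prod Z^{n_Z}$ contributes to
$\langle H_a\rangle_b$ only if $\la-b=\sum n_Z\al_Z$. In this case
\[
(\la-b)^2=l\sum n_Z\bigl(f_Z(\la/l)-f_Z(b/l)\bigr)\le0,
\]
because $f_Z(\la/l)\le0\le f_Z(b/l)$ for $Z\in\Lambda(\hw)$. Hence
$\la=b$, so $a=b$ and $\hw\in W_a$. All $\al_Z$ are positive on a vector
going from $\hw^{-1}\A$ to $\A$, so all $n_Z$ vanish. The remaining
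terms add up to $W_a(t)$. The last claim follows from
$\dim\mathcal L_l(\tau)\le|C_l|$.
\end{proof}

\subsubsection{\sf Symmetric formulas}
Let
\[
p_a(x;t)=\sum_{w\in W}\Bigl(X_a\prod_{\al\in R_+}
\frac{1-t_\al X_{-\al}}{1-X_{-\al}}\Bigr)\circ w
\]
be the Hall--Littlewood sum, a Laurent polynomial. Using
$(u;q)=\prod_{j\ge0}(1-uq^j)$, we introduce two $W$-invariant functions:
\[
\Pi=\prod_{\al\in R}\frac{(t_\al q_\al X_\al;q_\al)}{(q_\al X_\al;q_\al)},
\qquad
\Delta=\prod_{\al\in R}\frac{(X_\al;q_\al)}{(t_\al X_\al;q_\al)} .
\]
Summing over $W$ first in $H_a$, and averaging over $W$ in
$\langle F\rangle_b$, one obtains
\begin{align}
(\ga H_a)(x)&=\sum_{\beta\in L'}(\ga\,p_a\,\Pi)(x+\tau\beta),
\label{jackson}\\
\langle F\rangle_b&=\frac1{|W|\vol(L)}
\int_{V/L}F(x)\,p_b(-x;t)\,\Delta(x)\,dx
\quad(F\in\mathcal L_l(\tau)).\label{ct}
\end{align}

\section{\sc The modular transformation}

\subsection{The quantum dilogarithm}
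\subsubsection{\sf Basic properties}
For $\Im\tau>0$ and $q'=\e(-1/\tau)$, let
\begin{equation}\label{phi}
\vph(z)=\vph(z|\tau)=\frac{(\e(z);q)}{(q'\e(z/\tau);q')} .
\end{equation}
We use the following standard facts; see \cite{Fa} and
\cite[Appendix A]{KLS}. The function $\vph$ extends meromorphically to
$z\in\C$ and $\tau\in\C\setminus(-\infty,0]$. Its zeros are
$z=-j-k\tau$ for integers $j,k\ge0$, and its poles are $z=j+k\tau$ for
integers $j,k\ge1$. It satisfies
\begin{gather}
\vph(z)=(1-\e(z))\,\vph(z+\tau)=(1-\e(z/\tau))\,\vph(z+1),\label{shift}\\
\vph(z)\,\vph(1+\tau-z)=e^{-\pi iB(z)},\qquad
\vph(z|\tau)=\vph(z/\tau\,|\,1/\tau),\label{inv}
\end{gather}
where $B(z)=z(z-1-\tau)/\tau+(\tau+\tau^{-1})/6+1/2$. Finally,
\begin{equation}\label{intrep}
\log\vph(z)=\int_{\R+i0}
\frac{e^{\zeta zs}}{(e^{\zeta s}-1)(e^{\zeta\tau s}-1)}\,\frac{ds}s
\end{equation}
if $\Re\zeta>0$, $\Re(\zeta\tau)>0$ and
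$0<\Re(\zeta z)<\Re(\zeta+\zeta\tau)$.

\subsubsection{\sf The weight function}
Let $\vartheta=\arg\tau\in(-\pi,\pi)$. We call a triple $(m,\tau,\psi)$
{\em admissible} if
\begin{equation}\label{adm}
\psi>0,\qquad\psi+\vartheta>0,\qquad2\psi+\vartheta<\pi,\qquad
\Im(e^{i\psi}m)>0 .
\end{equation}
Then $1$, $\tau$ and $m$ lie on the same side of the line
$e^{-i\psi}\R$, and $\e(-z^2/2\tau)$ has Gaussian decay along this line.
Let
\[
\mathsf w(z;m|\tau)=\frac{\vph(z)\,\vph(-z)}{\vph(z+m)\,\vph(-z+m)} .
\]

\begin{lemma}\label{BOUND}
For admissible triples, $\mathsf w$ is holomorphic near the line
$z\in e^{-i\psi}\R$ and satisfies $|\mathsf w|\le Ce^{C|z|}$ on it,
locally uniformly in $(m,\tau,\psi)$. If $\Im\tau>0$ and $\Im m>0$, the
same holds uniformly for all sufficiently small $\psi\ge0$.
\end{lemma}

\begin{proof}
By (\ref{shift}) and (\ref{inv}), the numerator
\[
\vph(z)\vph(-z)=e^{-\pi iB(z)}(1-\e(-z))(1-\e(-z/\tau))
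\]
is entire. The denominator has no zeros on the line, since
$\Im(e^{i\psi}(\pm z+m))>0$ there, while
$\Im(e^{i\psi}(-j-k\tau))\le0$ for $j,k\ge0$.

As $\mathsf w$ is even, it suffices to take $z=e^{-i\psi}y$ with
$y\to+\infty$. We write
\[
\mathsf w=(1-\e(-z))(1-\e(-z/\tau))\,e^{\pi im(2z+m-1-\tau)/\tau}\,
\frac{\vph(1+\tau-m-z)}{\vph(m-z)},
\]
and need only bound the last ratio. In the admissible case
$\vph(u-z)\to1$ locally uniformly in $u$ and in the parameters. For $u$
in a strip, this follows from (\ref{intrep}) with $\zeta=-ie^{i\psi}$,
upon moving the contour slightly upward. It extends to all $u$ by
(\ref{shift}), because $\e(-z)$ and $\e(-z/\tau)$ tend to zero.

In the second case we use (\ref{phi}) instead. Here $\e(-z/\tau)\to0$
uniformly, $|\e(-z)|\le1$, and $|\e(m-z)|\le|\e(m)|<1$. So the numerator
of the ratio is bounded above and its denominator is bounded below.
\end{proof}

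\subsection{The transformation law}
\subsubsection{\sf The matrix Omega}
Let $m=\{m_\al\}$ be $W$-invariant. We set
\begin{equation}\label{dualpar}
\tau_\al=\nu_\al\tau,\qquad m'_{\al'}=m_\al/\tau_\al,\qquad
t_\al=\e(m_\al),\qquad t'_{\al'}=\e(m'_{\al'}).
\end{equation}
The dual data are taken with the modular parameter $-1/\tau$. Their
Gaussian satisfies $\ga'(x/\tau)=\ga(x)^{-1}$. Hence the map
\[
F'\ \longmapsto\ F(x)=\ga(x)^{-1}F'(x/\tau)=(\ga'F')(x/\tau)
\]
is an isomorphism $\mathcal L'_l(-1/\tau)\to\mathcal L_l(\tau)$; it
exchanges the two periodicity conditions. In particular $|C'_l|=|C_l|$.
For $\Im\tau>0$ and all $\Im m_\al>0$, we define the square matrix
$\Omega=\Omega(m,\tau)$ by
\begin{equation}\label{Omega}
P'_a(x/\tau;t',q')=\ga(x)\sum_{b\in C_l}\Omega_{ab}\,P_b(x;t,q),
\qquad a\in C'_l .
\end{equation}

Let $\mathcal D$ be the set of pairs $(m,\tau)$ for which some $\psi$
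makes all $(m_\al,\tau,\psi)$ admissible. It is open, and it is
connected because (\ref{adm}) is convex in $(\vartheta,\psi)$ and in
$m$. It contains all pairs with $\Im m_\al>0$ and $0\le\vartheta<\pi$.
For every $\tau$ in the cut plane, it also contains the pairs with
$m_\al=k_\al\tau_\al$ and $k_\al>0$.

\begin{theorem}\label{MAIN}
(i) For $(m,\tau)\in\mathcal D$, the integral
\[
I_{ab}=\int_{e^{-i\psi}V}p'_a(x/\tau;t')\,p_b(-x;t)
\prod_{\al\in R_+}\mathsf w\bigl((\al,x);m_\al|\tau_\al\bigr)\,
\e\Bigl(-\frac{lx^2}{2\tau}\Bigr)dx
\]
converges absolutely and does not depend on the admissible $\psi$. It is
holomorphic on $\mathcal D$.

(ii) For $\Im\tau>0$ and $\Im m_\al>0$,
\begin{equation}\label{mainf}
\Omega_{ab}(m,\tau)=\frac{I_{ab}(m,\tau)}{|W|\,\vol(L)\,W'_a(t')} .
\end{equation}
Thus $W'_a(t')\,\Omega_{ab}$ extends holomorphically to $\mathcal D$.
\end{theorem}

\begin{proof}
Let $f(x)$ be the integrand. The polynomials $p'_a,p_b$ grow at most
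exponentially, and so do the factors $\mathsf w$ by Lemma \ref{BOUND}.
At $x=e^{-i\psi}y$ the Gaussian has modulus
\[
\exp\bigl(-\pi l\,y^2\sin(2\psi+\vartheta)/|\tau|\bigr).
\]
So $\omega^n\int_Vf(\omega y)\,dy$ is holomorphic in $(m,\tau,\omega)$
as long as $\psi=-\arg\omega$ is admissible. It does not change when
$\omega$ is multiplied by a positive number, hence it is locally
constant in $\omega$. For given $(m,\tau)$ the admissible $\psi$ form an
interval. This proves (i). Under the assumptions of (ii), the second
part of Lemma \ref{BOUND} allows us to let $\psi\to0$, so that
$I_{ab}=\int_Vf\,dx$, an absolutely convergent integral.

By Lemma \ref{BASIS}, $W'_a(t')\Omega_{ab}=\langle F\rangle_b$ for
$F(x)=(\ga'H'_a)(x/\tau)$. Formula (\ref{jackson}) for the dual data
reads
\[
F(x)=\sum_{\beta\in L}g(x-\beta),\qquad
g(x)=\ga(x)^{-1}p'_a(x/\tau;t')\,\Pi'(x/\tau).
\]
We substitute this into (\ref{ct}). The function $p_b(-x;t)\Delta(x)$ is
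$L$-periodic, so the sum over $L$ and the integral over $V/L$ combine
into an integral over $V$:
\[
|W|\vol(L)\,\langle F\rangle_b=\int_Vg(x)\,p_b(-x;t)\,\Delta(x)\,dx .
\]
In $\Pi'(x/\tau)$, the root $\al'$ comes with the monomial
$\e((\al,x)/\tau_\al)$ and the nome $\e(-1/\tau_\al)$. Due to
(\ref{dualpar}) and (\ref{phi}),
\[
\Pi'(x/\tau)\,\Delta(x)=\prod_{\al\in R}
\frac{\vph((\al,x)\,|\,\tau_\al)}{\vph((\al,x)+m_\al\,|\,\tau_\al)} .
\]
The integrand is therefore $f$. Its absolute integrability justifies the
interchange of the sum and the integral.
\end{proof}

\rmk
In the twisted case, let $r=\max\nu_\al$. After rescaling the form, the
left-hand side of (\ref{Omega}) is the Hall function of level $l$ for
the twisted affinization of $R^\vee$ with the nome $\e(-1/r\tau)$. So
Theorem \ref{MAIN} is a duality of quantum Langlands type. The proof
also links the integration theories listed at the end of Section 2 of
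\cite{CM}. The constant term for $(R,q)$ of a Jackson sum for $(R',q')$
is an integral over $V$.

\subsubsection{\sf Unitarity}
From now on $\Omega$ denotes the continuation given by (\ref{mainf}).

\begin{theorem}\label{UNIT}
Let $\tau>0$ and all $\Im m_\al>0$.

(i) The matrix $\Omega(m,\tau)$ is invertible.

(ii) Let all $m_\al$ be purely imaginary, so that $0<t_\al<1$ and
$t'_{\al'}=t_\al^{1/\tau_\al}$. Then the matrix
\[
U_{ab}(m,\tau)=\frac{I_{ab}(m,\tau)}
{|W|\sqrt{\tau^n\vol(L)\vol(L')\,W'_a(t')\,W_b(t)}}
\qquad(a\in C'_l,\ b\in C_l)
\]
is unitary.
\end{theorem}

\begin{proof}
We begin with $\tau$ in the upper half-plane, so close to the given real
point that all $\Im m'_{\al'}>0$. Let
\[
\tau^*=1/\bar\tau,\qquad m^*=-\overline{m'} .
\]
They have positive imaginary parts, so the matrix
$\Omega'(m^*,\tau^*)$ of the dual data is defined. The Hall parameter
and the nome attached to $(m^*,\tau^*)$ are $\overline{t'}$ and
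$\overline{q'}$; their duals are $\bar t$ and $\bar q$. Thus
\[
P_b(y\bar\tau;\bar t,\bar q)=\e(l\bar\tau y^2/2)
\sum_a\Omega'_{ba}(m^*,\tau^*)\,P'_a(y;\overline{t'},\overline{q'}).
\]
The series defining the Hall functions have real coefficients, so
$\overline{P_b(x;t,q)}=P_b(-\bar x;\bar t,\bar q)$, and similarly for
$P'_a$. We put $y=-\bar x/\bar\tau$ and conjugate:
\[
\ga(x)\,P_b(x;t,q)=\sum_a\overline{\Omega'_{ba}(m^*,\tau^*)}\;
P'_a(x/\tau;t',q').
\]
Comparison with (\ref{Omega}) gives
\begin{equation}\label{inverse}
\overline{\Omega'(m^*,\tau^*)}\ \Omega(m,\tau)=1 .
\end{equation}
By Theorem \ref{MAIN}, both factors are continuous up to the positive
real axis. So (\ref{inverse}) holds for $\tau>0$, which proves (i).

In the situation of (ii), $\tau^*=1/\tau$ and $m^*=m'$. The angle
$\psi=\pi/4$ is admissible for both $I_{ab}(m,\tau)$ and
$I'_{ba}(m',1/\tau)$. In the latter integral we replace the variable of
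integration by $-x/\tau$. The two Hall--Littlewood factors become
$p_b(-x;t)$ and $p'_a(x/\tau;t')$, and the Gaussian becomes
$\e(-lx^2/2\tau)$. By the second formula in (\ref{inv}),
\[
\mathsf w\bigl(-(\al,x)/\tau_\al;\,m_\al/\tau_\al\,|\,1/\tau_\al\bigr)
=\mathsf w\bigl((\al,x);m_\al|\tau_\al\bigr).
\]
Hence $I'_{ba}(m',1/\tau)=\tau^{-n}I_{ab}(m,\tau)$. Now (\ref{mainf})
and (\ref{inverse}) give
\[
\sum_{a\in C'_l}\frac{\overline{I_{ab}}\;I_{ac}}{W'_a(t')}
=\delta_{bc}\,|W|^2\,\tau^n\vol(L)\vol(L')\,W_b(t),
\]
which is the unitarity of $U$.
\end{proof}

\section{\sc The $t$-string functions}

In this section the affinization is standard and $t_\al=t$. Let
$\mathfrak g$ be the simple Lie algebra of $R$, $h^\vee$ its dual
Coxeter number, and $\rho$ the half-sum of the positive roots.

\subsection{Quantum modularity}
\subsubsection{\sf The Kac--Peterson theorem}
For $a\in C_l$, let
\[
\chi_a(x;\tau)=\sum_{\la\in P,\ j\ge0}
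\operatorname{mult}_a(\la,j)\,X_\la\,q^j
\]
be the character of the integrable module of level $l$ with highest
weight $a$. These functions form a basis of $\mathcal L_l(\tau)$. Set
\[
h_a=\frac{(a,a+2\rho)}{2(l+h^\vee)},\qquad
\mathfrak c=\frac{l\dim\mathfrak g}{l+h^\vee},\qquad
s_a=h_a-\frac{\mathfrak c}{24},
\]
and let $\boldsymbol\chi$ be the column with the entries
$q^{s_a}\chi_a$. By \cite{KP} and \cite[Theorem 13.8]{Kac}, there is a
unitary representation $\varrho$ of $SL_2(\Z)$ such that
\begin{equation}\label{KP}
\boldsymbol\chi\Bigl(\frac x{c\tau+d};\,g\tau\Bigr)
=\e\Bigl(\frac{l\,c\,x^2}{2(c\tau+d)}\Bigr)\varrho(g)\,
\boldsymbol\chi(x;\tau),\qquad
g=\begin{pmatrix}*&*\\c&d\end{pmatrix}.
\end{equation}
For $\sigma=\bigl(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\bigr)$,
the matrix $S=\varrho(\sigma)$ is symmetric and $S_{a0}>0$. For
$\upsilon=\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)$, the
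matrix $\varrho(\upsilon)$ is diagonal with the entries $\e(s_a)$.

\subsubsection{\sf The cocycle}
Including the imaginary roots in $\mu$, we obtain
\[
M=\mu\cdot\frac{(q;q)^n}{(tq;q)^n} .
\]
For $a,b\in C_l$, the {\em affine Kostka--Foulkes polynomial}
$K^{(N)}_{ab}(t)$ is the coefficient of $X_bq^N$ in $\chi_aM$. By the
Weyl--Kac formula, it is Lusztig's $t$-analog of
$\operatorname{mult}_a(b,N)=K^{(N)}_{ab}(1)$. For $t=\e(m)$ with
$|t|<1$, the matrix of {\em $t$-string functions} is
\begin{equation}\label{string}
\mathbf K_{ab}(m,\tau)=q^{s_a}\sum_{N\ge0}K^{(N)}_{ab}(t)\,q^N
=\frac{(q;q)^n}{(tq;q)^n}\,\bigl\langle q^{s_a}\chi_a\bigr\rangle_b .
\end{equation}
It is invertible by Lemma \ref{BASIS}. Let
$g(m,\tau)=(m/(c\tau+d),\,g\tau)$. The failure of $\mathbf K$ to be
modular is measured by
\[
\Xi_g(m,\tau)=\mathbf K\bigl(g(m,\tau)\bigr)^{-1}\varrho(g)\,
\mathbf K(m,\tau),
\]
which is defined when $\tau$, $m$ and $m/(c\tau+d)$ are in the upper
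half-plane.

\begin{theorem}\label{COC}
(i) One has $\Xi_\upsilon=1$ and
\[
\Xi_\sigma(m,\tau)=
\left(\frac{(1-t)\,\e\bigl(\frac18-\frac{\tau+\tau^{-1}}{24}\bigr)}
{\sqrt\tau\ \vph(m|\tau)}\right)^{\!n}\Omega(m,\tau).
\]
In particular, $\Xi_\sigma$ extends meromorphically to $\mathcal D$.

(ii) For every $g\in SL_2(\Z)$, the matrix $\Xi_g$ extends to an
invertible holomorphic matrix near each point $(m,\tau)$ such that
$\Im m>0$, $\tau\in\R$ and $c\tau+d>0$.

(iii) For $\tau>0$ and $m\in i\R_{>0}$,
\[
U(m,\tau)=U\Bigl(\frac m{\tau+1},\frac\tau{\tau+1}\Bigr)\,U(m,\tau+1).
\]
\end{theorem}

\begin{proof}
The first claim is clear from (\ref{string}). Let
$\kappa=(tq;q)^n/(q;q)^n$, and let $\kappa'$ be the same expression in
$t',q'$. By Lemma \ref{BASIS},
$\boldsymbol\chi=\kappa\,\mathbf K\,(P_b)_b$. Substituting this into
(\ref{KP}) for $g=\sigma$ and using (\ref{Omega}), we find
$\Xi_\sigma=(\kappa'/\kappa)\,\Omega$. It remains to note that
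\[
\frac{(t'q';q')}{(tq;q)}=\frac{1-t}{\vph(m|\tau)},\qquad
\frac{(q;q)}{(q';q')}=
\frac{\e\bigl(\frac18-\frac{\tau+\tau^{-1}}{24}\bigr)}{\sqrt\tau},
\]
the latter by the transformation law of the eta function.

Claim (ii) for $g=\sigma$ follows from (i) and Theorems \ref{MAIN} and
\ref{UNIT}. In general we use the identity
\begin{equation}\label{cocycle}
\Xi_{g_1g_2}(m,\tau)=\Xi_{g_1}\bigl(g_2(m,\tau)\bigr)\,\Xi_{g_2}(m,\tau)
\end{equation}
and induction on $c\ge0$. If $c=0$, then $g$ is a power of $\upsilon$.
If $c>0$, let $k=\lceil d/c\rceil$ and write $g=g_1\sigma\upsilon^k$.
The bottom row of $g_1$ is $(ck-d,\,c)$, and $0\le ck-d<c$. By
(\ref{cocycle}),
\[
\Xi_g(m,\tau)=\Xi_{g_1}\Bigl(\frac m{\tau+k},\frac{-1}{\tau+k}\Bigr)\,
\Xi_\sigma(m,\tau+k).
\]
The inequality $c\tau+d>0$ implies $\tau+k>0$. The factor of automorphy
of $g_1$ at $-1/(\tau+k)$ is $(c\tau+d)/(\tau+k)$, which is positive
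too. So both matrices on the right extend. If $c<0$, we apply this to
$g^{-1}$ and use $\Xi_g=(\Xi_{g^{-1}}\circ g)^{-1}$.

The relation $\sigma=\upsilon\sigma\upsilon\cdot\sigma\upsilon$ and
(\ref{cocycle}) give the identity from (iii) for $\Xi_\sigma$. It holds
for $\Omega$ as well, since the factors $\kappa$ cancel. Finally,
\[
U_{ab}=\tau^{-n/2}\,W_a(t')^{1/2}\,\Omega_{ab}\,W_b(t)^{-1/2},
\]
and this rescaling preserves the identity.
\end{proof}

\rmk
When $t,t'\to0$ with $\Im\tau>0$, the entries of $\Xi_\sigma$ tend to
$\e(s_a/\tau)\,S_{ab}\,\e(s_b\tau)$. Thus Theorem \ref{UNIT} is the
counterpart of the unitarity of $S$, and (iii) is the counterpart of the
relation $S=TSTST$ for $T=\varrho(\upsilon)$.

\subsection{The asymptotics}
\subsubsection{\sf The limit law}
We now turn to the regime $t=q^k$, $q\to1$. Let $d_1,\dots,d_n$ be the
degrees of $W$, so that $\sum d_i=n+|R_+|$. Set
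\[
A=\frac{\pi^2\mathfrak c}6,\qquad\vep=\sqrt{A/N},\qquad
E_N=\vep^{\,n+|R_+|}\prod_{\al\in R_+}\frac{\al^2}{2l} .
\]

\begin{theorem}\label{LAW}
Let $a,b\in C_l$, and let $a-b$ belong to the root lattice.

(i) For every real $k\ge0$,
\[
\frac{K^{(N)}_{ab}(e^{-k\vep})}{K^{(N)}_{ab}(1)}\ \sim\
E_N^{\,k}\prod_{i=1}^n\Gamma(1+d_ik)\qquad\text{as }N\to\infty .
\]

(ii) Let $J_N$ be a random variable with the generating function
$K^{(N)}_{ab}(t)/K^{(N)}_{ab}(1)$. Then $\vep J_N+\log E_N$ converges in
law to $\sum_id_iG_i$, where the $G_i$ are independent and
$\operatorname{Prob}(G_i\le s)=\exp(-e^{-s})$.
\end{theorem}

Part (ii) makes sense because the coefficients of $K^{(N)}_{ab}$ are
nonnegative, by a theorem of Slofstra \cite{Sl}. The proof of (i) is
independent of Section 2. It uses (\ref{KP}) and the Macdonald--Mehta
formula, proved by Opdam \cite{Op}: for a standard Gaussian vector
$\xi\in V$,
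\begin{equation}\label{mehta}
\mathbb E\prod_{\al\in R_+}\Bigl(\frac{2(\al,\xi)^2}{\al^2}\Bigr)^{k}
=\prod_{i=1}^n\frac{\Gamma(1+d_ik)}{\Gamma(1+k)} .
\end{equation}

\subsubsection{\sf Proof of Theorem \ref{LAW}}
Let $t=e^{-k\vep}$, $x=v/2\pi$, and $q=e^{-z}$ for $z=\vep+iy$. The
function $\chi_aX_{-b}M$ of $v$ is periodic with respect to
$2\pi P^\vee$, where $P^\vee$ is the coweight lattice. Let $\mathcal V$
be the closed Voronoi cell of $2\pi P^\vee$. Then
\begin{equation}\label{cauchy}
K^{(N)}_{ab}(t)=\frac1{2\pi\vol(\mathcal V)}
\int_{-\pi}^{\pi}\int_{\mathcal V}\chi_a\,X_{-b}\,M\,e^{Nz}\,dv\,dy .
\end{equation}
For $|u|\le1$ one has
\[
\Bigl|\frac{1-u}{1-tu}\Bigr|\le\frac{1+|u|}{1+t|u|}\le1+(1-t)|u| .
\]
Since $1-t=O(\vep)$, the function $M$ is bounded uniformly in $v,y,N$.
Below $\eta$ denotes various positive constants.

\smallskip
{\em The character.}
By (\ref{KP}) for $g=\sigma$,
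\begin{gather*}
q^{s_a}\chi_a=e^{A/z}\sum_{c\in C_l}\overline{S_{ac}}\,
\sum_{\la,j}\operatorname{mult}_c(\la,j)\,e^{-\mathcal E/z},\\
\mathcal E=4\pi^2\Bigl(h_c-\frac{c^2}{2l}\Bigr)
+4\pi^2\Bigl(j-\frac{\la^2-c^2}{2l}\Bigr)
+\frac l2\Bigl(v-\frac{2\pi\la}l\Bigr)^2 .
\end{gather*}
The first bracket equals
$\sum_{\al\in R_+}(c,\al)(l-(c,\al))/2l(l+h^\vee)$. It is nonnegative
and vanishes only if $c\in lP^\vee$. The second is nonnegative for all
weights and vanishes only for the extremal ones, where
$\la\in Wc+lL$; see \cite[Proposition 11.4]{Kac}. Thus $\mathcal E=0$
forces $v=2\pi\la/l\in2\pi P^\vee$. On $\mathcal V$ this happens only
for the term with $c=\la=0$ and $j=0$.

The series converges uniformly on $\mathcal V$ at $z=1$. Hence all other
terms have $\mathcal E\ge\eta$ there, and for $\Re(1/z)\ge1$,
\begin{equation}\label{chias}
q^{s_a}\chi_a=S_{a0}\,e^{A/z}
\bigl(e^{-lv^2/2z}+O(e^{-\eta\Re(1/z)})\bigr),\qquad v\in\mathcal V .
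\end{equation}

\smallskip
{\em The range $|y|\ge\vep^{7/5}$.}
The series $(q;q)^n\chi_a$ has nonnegative coefficients, since it is the
character of the vacuum space of the homogeneous Heisenberg subalgebra.
Setting $r=|q|$, we have
\[
\log\Bigl|\frac{(r;r)}{(q;q)}\Bigr|
=\sum_{i,j\ge1}\frac{\Re q^{ij}-r^{ij}}{i}
\le\frac r{|1-q|}-\frac r{1-r}\le-\eta\,\vep^{-1/5}
\]
in this range. By (\ref{chias}) at $v=0$ and $z=\vep$, its contribution
to (\ref{cauchy}) is $O(\exp(2A/\vep-\eta\vep^{-1/5}))$.

\smallskip
{\em The function $M$ for $|y|\le\vep^{7/5}$.}
Let $|u|\le r$ and $\phi(s)=uq^s/(1-uq^s)$ for real $s\ge0$. Then
$\Re\phi>-1/2$ and
\[
\frac{(u;q)}{(tu;q)}=\prod_{j\ge0}\bigl(1+(1-t)\phi(j)\bigr)^{-1}.
\]
The quantity $|1-uq^s|$ is at least $1-e^{-s\vep}$ and at least
$|1-u|-2s\vep$. So it is at least $\eta\,(|1-u|+\min(s\vep,1))$. Also
$|1-u|\ge\eta\vep$. Comparing the sums with integrals, we obtain
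\[
\sum_{j\ge0}\phi(j)=-\frac{\log(1-u)}z+O\Bigl(\frac1{|1-u|}\Bigr),\qquad
\sum_{j\ge0}|\phi(j)|^2=O\Bigl(\frac1{\vep|1-u|}\Bigr).
\]
Since $(1-t)/z=k+O(\vep^{2/5})$, it follows that, uniformly in $u$ and
$y$,
\begin{equation}\label{poch}
\frac{(u;q)}{(tu;q)}=(1-u)^k
\exp\Bigl(O\Bigl(\frac\vep{|1-u|}\Bigr)+o(1)\Bigr).
\end{equation}

The product of the first $J$ factors of $(q;q)/(tq;q)$ tends to
$J!/((1+k)\cdots(J+k))$. Applying (\ref{poch}) with $u=q^{J+1}$ to the
rest and then letting $J\to\infty$, we find
\[
(q;q)/(tq;q)\ \sim\ \Gamma(1+k)\,\vep^k .
\]
Now put $v=\sqrt\vep\,\xi$ and apply (\ref{poch}) with $u=qX_\al$ for
all $\al\in R$. The remaining factors $(1-X_{-\al})/(1-tX_{-\al})$ of
$M$ are bounded, and they tend to $1$ for regular $\xi$. Therefore, for
such $\xi$ and uniformly in $y$,
\begin{equation}\label{Mlim}
\vep^{-k(n+|R_+|)}M\ \longrightarrow\
\Gamma(1+k)^n\prod_{\al\in R_+}|(\al,\xi)|^{2k}.
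\end{equation}
By (\ref{poch}), the left-hand side is $O((1+|\xi|)^{k|R|})$ for all
$\xi$.

\smallskip
{\em The end of the proof.}
For $|y|\le\vep^{7/5}$,
\[
A/z+Nz=2A/\vep-Ay^2/\vep^3+O(\vep^{1/5}).
\]
So $e^{A/z+Nz}$ is a positive function of $y$ times $1+o(1)$, and its
integral is of order $\vep^{3/2}e^{2A/\vep}$. We insert (\ref{chias})
and (\ref{Mlim}) into (\ref{cauchy}) and use dominated convergence in
$\xi$. The error in (\ref{chias}) and the range $|y|\ge\vep^{7/5}$
contribute less than $e^{2A/\vep}$ times any power of $\vep$. Dividing
the result by the same result for $k=0$, we obtain
\[
\frac{K^{(N)}_{ab}(t)}{K^{(N)}_{ab}(1)}\sim
\vep^{k(n+|R_+|)}\,\Gamma(1+k)^n\,
\frac{\int_V\prod_{\al\in R_+}|(\al,\xi)|^{2k}e^{-l\xi^2/2}d\xi}
{\int_Ve^{-l\xi^2/2}d\xi}.
\]
Together with (\ref{mehta}), this gives (i).

Let $Y_N=\vep J_N+\log E_N$ and $Y=\sum d_iG_i$. Since
$\mathbb E\,e^{-sG_i}=\Gamma(1+s)$, claim (i) states that
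$\mathbb E\,e^{-kY_N}\to\mathbb E\,e^{-kY}$ for all $k\ge0$. After the
laws are multiplied by the density $e^{-s}$ and normalized, their moment
generating functions converge near zero. So the modified laws converge
weakly. Hence the laws of $Y_N$ converge vaguely to that of $Y$. The
limit is a probability measure, which proves (ii). \qed

\section{\sc The rank-one case}

\subsection{Explicit formulas}
Let $R=\{\pm\al\}$, $x=u\al$ and $X=\e(u)$. Then $C_l=\{0,1,\dots,l\}$,
$W_0=W_l=1+t$, and $W_a=1$ otherwise. The Hall--Littlewood sums are
\[
p_a(u;t)=X^a\,\frac{1-tX^{-2}}{1-X^{-2}}+X^{-a}\,\frac{1-tX^2}{1-X^2} .
\]
Theorem \ref{UNIT} states that the $(l+1)\times(l+1)$ matrix
\[
U_{ab}=\int_{e^{-\pi i/4}\R}
\frac{p_a(u/\tau;t')\,p_b(u;t)}{2\sqrt{\tau\,W_a(t')W_b(t)}}\;
\mathsf w(2u;m|\tau)\,e^{-2\pi ilu^2/\tau}\,du
\]
is unitary for all $\tau>0$ and $0<t<1$, where $t'=t^{1/\tau}$.

\subsection{Match at level one}
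For $l=1$ and $a=b$, the series $\sum_NK^{(N)}_{aa}(t)q^N$ equals
$1/(t^2q;q)$; see \cite{Ch,Vi}. Equivalently, $P_a$ is the orbit sum
multiplied by $(t^2q;q)/(tq;q)$. The transformation law of the theta
functions then gives, for $a,b\in\{0,1\}$,
\[
U_{ab}=\frac{(-1)^{ab}}{\sqrt2}\,
\e\Bigl(\frac a{4\tau}+\frac{b\tau}4-\frac18\Bigr)
\sqrt{(1+t)(1+t')}\ \frac{\vph(m|\tau)}{\vph(2m|\tau)} .
\]
For $\tau>0$ and imaginary $m$ one has $|\vph(m|\tau)|^2=(1-t)(1-t')$.
So this matrix is indeed unitary.

In the same example $J_N$ is twice the number of parts of a random
partition of $N$, $\vep=\pi/\sqrt{6N}$, and $E_N=\vep^2$. Theorem
\ref{LAW}(ii) becomes the Erd\H os--Lehner theorem.

\section{\sc Conclusion}

The Kac--Peterson representation governs the affine Hall functions for
general $t$, and the dependence on $t$ is carried by the explicit
cocycle of Theorem \ref{COC}. We do not claim that the $t$-string
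functions are modular forms in the classical sense.

Three matters have not been treated. The first is the nonreduced case,
including $A_{2n}^{(2)}$ and $C^\vee C_n$. The second is the
continuation of $I_{ab}$ in $m$ beyond $\mathcal D$, where the contour
meets the poles of $\mathsf w$; the residual subtori discussed in
\cite{CM} should appear there. The third is the asymptotics of
$K^{(N)}_{ab}(t)$ for fixed $t<1$, which is outside the range of Theorem
\ref{LAW}.

\end{document}
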